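\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}
\newtheorem{definition}[prop]{Definition}

\newcommand{\Cl}{\mathcal{C}}
\newcommand{\hCl}{\widehat{\mathcal{C}}}
\newcommand{\hz}{\hat{0}}
\newcommand{\arc}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}

\begin{document}
\title[Shellability of clans]{The Bruhat order on clans is shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the poset of $GL_p\times GL_q$-orbits on the flag variety $GL_{p+q}/B$, with a minimum adjoined, has an explicit EL-labeling for all $p$ and $q$. This answers all three parts of a question of Wyser. It follows that the poset is Cohen--Macaulay over every field and that its open intervals are homotopy equivalent to wedges of spheres. We also show that no such theorem holds for all symmetric pairs: the corresponding poset for $PGL_{2p}$ is not shellable when $p\geq 3$.
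\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a complex reductive group, $B$ a Borel subgroup, and $K=G^\theta$ the fixed subgroup of an involution. Containment of closures makes the finitely many $K$-orbits on $G/B$ into a graded poset \cite{RS}, whose order is called the Bruhat order.

In several classical cases this poset is known to be lexicographically shellable, and this determines much of its topology. For Weyl groups the result is due to Edelman \cite{Edelman}, Proctor \cite{Proctor}, Bj\"orner and Wachs \cite{BW82}, and Dyer \cite{Dyer}. The pair $(GL_n,O_n)$ was treated by Incitti \cite{Incitti}, and $(GL_{2n},Sp_{2n})$ by Can, Cherniavsky and Twelbeck \cite{CCT}. Each of these posets has a unique minimal element.

The remaining pair of type $A$ is $(GL_{p+q},GL_p\times GL_q)$. Its orbits are indexed by clans \cite{MO,Yamamoto}, and Wyser \cite{Wyser} described their Bruhat order by rank conditions. He pointed out that this poset has many minimal elements, and that an interval of length two may have one, two or three middle elements. He then asked whether its order complex is shellable, and whether the poset is CL-shellable or EL-shellable \cite[Question 1.8]{Wyser}; see also \cite[\S3.1]{McGovern}. Our purpose is to show that the answer is yes in each case.

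\begin{definition}
Let $n=p+q$. A \textbf{$(p,q)$-clan} $\gamma$ consists of an involution $\sigma_\gamma\in S_n$ and a sign $+$ or $-$ at each of its fixed points, such that the number of $+$ signs exceeds the number of $-$ signs by $p-q$. We write $\gamma$ as a string $\gamma_1\ldots\gamma_n$, using a pair of equal natural numbers for each $2$-cycle. A $2$-cycle exchanging $i<j$ is an \textbf{arc} $\arc ij$, with \textbf{opener} $i$ and \textbf{closer} $j$. We call $\sigma_\gamma(i)$ the \textbf{partner} of $i$.
\qed
\end{definition}

For instance, $1\p212$ is a $(3,2)$-clan with arcs $\arc14$ and $\arc35$. Let $\Cl=\Cl_{p,q}$ be the set of $(p,q)$-clans in Bruhat order, and let $\ell$ be its rank function. Let $\hCl$ be $\Cl$ with a minimum $\hz$ adjoined. An \emph{EL-labeling} \cite{Bjorner} assigns an integer to each covering relation so that every interval has exactly one maximal chain whose labels increase from bottom to top, and this chain lexicographically precedes all the others.

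\begin{theorem}\label{thm:main}
For all $p$ and $q$, the poset $\hCl_{p,q}$ has an EL-labeling. In particular it is CL-shellable, and the order complexes of $\Cl_{p,q}$ and of all its intervals are shellable.
\end{theorem}

The labeling is written down in Definition \ref{def:labels}. It has the following topological consequences.

\begin{corollary}\label{cor:topology}
The poset $\Cl_{p,q}$ is Cohen--Macaulay over every field. Moreover:
\begin{enumerate}
\item For $\gamma<\tau$, the open interval $(\gamma,\tau)$ is homotopy equivalent to a wedge of spheres of dimension $\ell(\tau)-\ell(\gamma)-2$, one for each maximal chain of $[\gamma,\tau]$ with decreasing labels. Thus the M\"obius function satisfies $(-1)^{\ell(\tau)-\ell(\gamma)}\mu(\gamma,\tau)\geq0$.
\item The poset $\{\gamma\in\Cl\mid\gamma<\tau\}$ is a sphere of dimension $\ell(\tau)-1$ if every arc of $\tau$ joins adjacent positions, and is contractible otherwise.
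\end{enumerate}
\end{corollary}

One might hope that Theorem \ref{thm:main} is a case of a statement about all symmetric pairs. That statement is false, already for the adjoint form of the same pair.

\begin{theorem}\label{thm:adjoint}
Let $G=PGL_{2p}$ with $p\geq3$, let $\theta$ be conjugation by $\operatorname{diag}(I_p,-I_p)$, and let $K=G^\theta$. The order complex of the Bruhat order on $K\backslash G/B$ has a link homeomorphic to $\mathbb{RP}^{p-1}$. It is therefore not Cohen--Macaulay in characteristic $2$, and not shellable.
\end{theorem}

\begin{remark}
The closest earlier result is due to Bingham and D\'iaz Morera \cite{BDM}. They partition $\Cl$ into bounded subposets called sects and prove that each sect is EL-shellable, extending Can's theorem on the rook monoid \cite{Can}. They leave open the shellability of general intervals as well as that of the whole poset. A sect is the set of clans on which the function $M$ of Section \ref{sec:known} takes prescribed values, so it is an interval of $\Cl$. Their theorem is thus contained in Theorem \ref{thm:main}.
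\qed
\end{remark}

\begin{remark}
The idea of joining two elements by a greedy chain which corrects their first difference comes from \cite{Edelman,Incitti}, and a version of it for clans appears in \cite[Theorem 2.8]{Wyser}. Working upward, one meets the obstacle described in \cite{BDM}: the first difference cannot always be acted on by a cover. We work downward, where it always can. The minimal elements require a second step, in which one class of covers is given the smallest labels. The labels at $\hz$ are then placed between the two classes, as in Williams's shelling of totally nonnegative flag varieties \cite{Williams}.
\qed
\end{remark}

The group $K$ in Theorem \ref{thm:adjoint} is disconnected. Our methods do not settle the following question outside of type $A$.

\begin{question}
Is the Bruhat order on $K\backslash G/B$ shellable for every connected symmetric subgroup $K$?
\qed
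\end{question}

Section \ref{sec:known} collects the results that we quote. The proofs occupy the rest of Section \ref{sec:shelling}.

\section{Shelling the Bruhat order on clans}\label{sec:shelling}

\subsection{Known results on $K$-orbits}\label{sec:known}
For a clan $\gamma$ and $1\leq a\leq b\leq n$, define the \emph{rank numbers}
\begin{align*}
P_\gamma(a)&=\#\{i\leq a\mid \gamma_i=+\text{ or $i$ is an opener}\},\\
M_\gamma(a)&=\#\{i\leq a\mid \gamma_i=-\text{ or $i$ is an opener}\},\\
R_\gamma(a,b)&=\#\{i\leq a\mid\sigma_\gamma(i)>b\}.
\end{align*}
They satisfy $R_\gamma(a,a)=P_\gamma(a)+M_\gamma(a)-a$. In the notation of \cite{Wyser}, we have $P_\gamma(a)=a-\gamma(a;-)$, $M_\gamma(a)=a-\gamma(a;+)$, and $R_\gamma(a,b)=\gamma(a;b)$ for $a<b$.

\begin{theorem}[{\cite[Theorem 1.2]{Wyser}}]\label{thm:order}
We have $\gamma\leq\tau$ if and only if $P_\gamma\leq P_\tau$, $M_\gamma\leq M_\tau$ and $R_\gamma\leq R_\tau$ pointwise.
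\end{theorem}

Call $a<n$ an \emph{ascent} of $\gamma$ if $\sigma_\gamma(a)<\sigma_\gamma(a+1)$ and $\gamma_a,\gamma_{a+1}$ are not equal signs. At an ascent, $s_a\gamma$ is obtained by interchanging $\gamma_a$ and $\gamma_{a+1}$, except that two opposite signs are replaced by the arc $\arc a{a+1}$. If $a$ is not an ascent, put $s_a\gamma=\gamma$.

\begin{theorem}[\cite{RS,MO,Yamamoto}; see {\cite[\S\S3--4]{WyserPQ}}]\label{thm:monoid}
The poset $\Cl$ has a maximum, its minimal elements are the clans without arcs, and it is graded by
\[ \ell(\gamma)=\sum_{\arc ij}\bigl(j-i-\#\{\text{arcs }\arc ab\mid a<i<b<j\}\bigr), \]
the sum being over the arcs of $\gamma$. Furthermore:
\begin{enumerate}
\item If $a$ is an ascent of $\gamma$, then $s_a\gamma$ covers $\gamma$.
\item We have $\gamma\leq s_a\tau$ if and only if $s_a\gamma=s_a\delta$ for some $\delta\leq\tau$. In particular, $s_a$ is order preserving.
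\end{enumerate}
\end{theorem}

Part (2) says that the orbit closure of $s_a\tau$ is the saturation of the orbit closure of $\tau$ under the map which forgets the $a$th subspace of a flag.

We also use the standard facts on EL-labelings \cite{Bjorner,BW83,Wachs}. A bounded graded poset with an EL-labeling is CL-shellable, and it and its intervals are shellable. Each open interval is homotopy equivalent to a wedge of top-dimensional spheres indexed by the decreasing maximal chains. Shellable pure complexes are Cohen--Macaulay over every field.

\subsection{The proof of Theorem \ref{thm:main}}
The argument has four steps.
\begin{enumerate}
\item Order clans lexicographically, and find the first coatom of every interval of $\Cl$.
\item Deduce that every interval of $\Cl$ has a unique locally first maximal chain, and detect such chains by numerical weights.
\item Study the covers, called minus covers, which are exempt from this weighting.
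\item Assemble the labeling of $\hCl$.
\end{enumerate}

Two clans \emph{agree} at a position if they have the same sign or the same partner there. The \emph{level} of two distinct clans is the first position $i$ at which they disagree. Neither has a closer at $i$. We define a total order $\prec$ on $\Cl$ by comparing clans at their level, using
\[ +\ \prec\ -\ \prec\ \text{(opener with partner $i+1$)}\ \prec\ \text{(opener with partner $i+2$)}\ \prec\cdots. \]
The word ``first'', applied to a set of clans, always refers to $\prec$. A cover $\gamma\lessdot\tau$ is a \textbf{minus cover} if $\gamma$ has a $-$ at the level of $\gamma$ and $\tau$.

The \emph{head} $h(\gamma)$ is $\gamma_1$ if this is a sign, and $\sigma_\gamma(1)$ otherwise. Order the possible heads by $2\lhd3\lhd\cdots\lhd n$, with $+$ and $-$ incomparable and both below $2$. Theorem \ref{thm:order} at $a=1$ gives
\begin{equation}\label{eq:head}
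\gamma\leq\tau\ \Longrightarrow\ h(\gamma)\unlhd h(\tau).
\end{equation}

\begin{lemma}\label{lem:delete}
Let $S$ be the set of clans which agree with a given clan at all positions before $i$. If $\gamma,\tau\in S$, then $[\gamma,\tau]\subseteq S$. Deleting the positions before $i$ and their partners is a poset isomorphism from $S$ onto some $\Cl_{p',q'}$, and it preserves $\prec$ and minus covers.
\end{lemma}
\begin{proof}
By iteration, it suffices to treat $i=2$. The first claim is then \eqref{eq:head}. For $\gamma\in S$, each rank number of $\gamma$ is a constant independent of $\gamma$ plus the corresponding rank number of the shorter clan (zero if no position remains to be counted). All rank numbers of the shorter clan occur in this way, so Theorem \ref{thm:order} gives the isomorphism. The last claim is clear.
\end{proof}

We refer to the use of this lemma as \emph{passing to level one}.

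\subsubsection*{Step 1: First coatoms}
Fix a clan $\tau$ whose head is a number $j$, and write $\sigma=\sigma_\tau$. For $2\leq a\leq j$, let $\tau^a$ be obtained by moving the closer of $\arc1j$ to position $a$, shifting $\tau_a\ldots\tau_{j-1}$ one place to the right. Thus $\tau^j=\tau$ and $s_a\tau^a=\tau^{a+1}$ for $a<j$. For a sign $\eps$, let $\tau^\eps$ be obtained from $\tau^2$ by replacing its first two characters by $\eps,-\eps$. Then $s_1\tau^\eps=\tau^2$.

Let $t\lhd j$. If $t$ is a number, put $|t|=t$ and $c_t=\tau_t$. If $t=\eps$ is a sign, put $|t|=1$ and $c_t=-\eps$. Define
\[ \tau[t]=s_{j-1}\cdots s_{|t|+2}\,s_{|t|+1}\,\tau^t. \]
This clan has head $t$. Since $\tau=s_{j-1}\cdots s_{|t|+1}s_{|t|}\tau^t$, we have $\tau[t]\leq\tau$. Call $t$ \textbf{movable} for $\tau$ if each operator in the definition of $\tau[t]$ acts at an ascent. In that case $\ell(\tau[t])=\ell(\tau)-1$, so $\tau[t]\lessdot\tau$. The product is empty when $|t|=j-1$. Hence $j-1$ is movable if $j\geq3$, and both signs are movable if $j=2$.

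\begin{lemma}\label{lem:movable}
Let $|t|<a\leq j$, and let $I$ be the set of positions strictly between $|t|$ and $a$. Then $t$ is movable for $\tau^a$ if and only if one of the following holds in $\tau$.
\begin{enumerate}
\item[(a)] $t$ is a closer, and every closer in $I$ has partner greater than $\sigma(t)$.
\item[(b)] $t$ is an opener, and every position in $I$ is an opener with partner greater than $\sigma(t)$.
\item[(c)] $c_t$ is a sign, and either every position in $I$ is an opener, or the first position $k\in I$ which is not an opener carries the sign $-c_t$ and every closer in $I$ has partner greater than $k$.
\end{enumerate}
If $t$ is movable for $\tau$, then $\tau[t]$ is obtained from $\tau$ as follows. It has the arc $\arc1t$, or the sign $t$ at position $1$. It has the arc $\arc{\sigma(t)}j$ in case \textup{(a)} and the arc $\arc j{\sigma(t)}$ in case \textup{(b)}. In the two alternatives of \textup{(c)} it has, respectively, the sign $c_t$ at $j$ or the arc $\arc kj$. At all other positions it agrees with $\tau$.
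\end{lemma}
\begin{proof}
Positions $2,\ldots,a-1$ carry the same characters in $\tau^a$ and in $\tau$, and their partners are in the same relative order. So we may assume $a=j$.

In $\tau^t$ the character $c_t$ stands at position $|t|+1$. The operators carry it to the right, with $s_b$ acting on the moving character and on $\tau_b$. Each character that is passed returns to its position in $\tau$. By the definition of an ascent, a moving opener passes exactly the openers with later partners. A moving closer passes all openers and signs, and exactly those closers with later partners. A moving sign passes openers and is stopped by a closer or an equal sign. If it meets an opposite sign $\tau_k$, it becomes the closer of an arc opened at $k$. This gives both assertions.
\end{proof}

We write $C(t,a)$ for the condition in Lemma \ref{lem:movable}, and say that $t$ has type (a), (b) or (c) according as it is a closer, it is an opener, or $c_t$ is a sign. By the definition of movability, $C(t,a)$ implies $C(t,a')$ for $|t|<a'\leq a$. The description of $\tau[t]$ shows that, for a movable number $t$:
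\begin{itemize}
\item[($*$)] $\tau[t]$ and $\tau$ agree at positions $2,\ldots,t-1$, except that if $t$ is a closer, then the opener $\sigma(t)$ acquires the partner $j$. So for $a\leq t$, the condition $C(t',a)$ is the same for $\tau[t]$ and for $\tau$, unless $t$ is a closer and $t'$ is an opener.
\end{itemize}

\begin{example}
For $\tau=1\p\m1$ the movable elements are $+$, $2$ and $3$. They give $\tau[+]=\p1\m1$, $\tau[2]=1122$ and $\tau[3]=1\p1\m$. For $\tau=1221$ only $3$ is movable, and $\tau[3]=1212$.
\end{example}

\begin{lemma}\label{lem:hereditary}
Let $t'\lhd t$, with $t$ movable for $\tau$.
\begin{enumerate}
\item If $C(t',t+1)$ holds, then $t'$ is movable for $\tau$.
\item If $t'$ is movable for $\tau$, then it is movable for $\tau[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $t$ is an opener. Then all positions strictly between $t$ and $j$ are openers with partners greater than $\sigma(t)$. They do not affect $C(t',j)$ if $t'$ has type (a) or (c). If $t'$ has type (b), then $\sigma(t')<\sigma(t)$, and again $C(t',j)$ holds.

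Suppose that $t$ is not an opener. Then $t'$ has type (a), or has type (c) with $k\leq t$. Put $k_0=\sigma(t')$ or $k_0=k$ accordingly. We need every closer strictly between $t$ and $j$ to have partner greater than $k_0$. If $t$ is a closer, these partners exceed $\sigma(t)$, which exceeds $k_0$ by $C(t',t+1)$. If $t$ is a sign, they exceed $t\geq k_0$.

(2) We have $C(t',t)$ in $\tau$. If $t'$ is an opener, then so is $t$, by $C(t',j)$. Thus ($*$) gives $C(t',t)$ in $\tau[t]$.
\end{proof}

\begin{prop}\label{prop:first}
Let $\gamma<\tau$ with $h(\gamma)\neq h(\tau)=j$. Let $t$ be the $\lhd$-least movable element with $h(\gamma)\unlhd t$. Then $\gamma\leq\tau[t]$, and $\tau[t]$ is the first coatom of $[\gamma,\tau]$. Every coatom of $[\gamma,\tau]$ either has head $j$ or is $\tau[t']$ for a movable $t'\unrhd t$.
\end{prop}
\begin{proof}
The heads above $h(\gamma)$ form a chain, so $t$ is well defined. We prove $\gamma\leq\tau[t]$ by induction on $j$.

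Let $j=2$. Then $t=h(\gamma)$ is a sign. The rank numbers of $\tau[t]$ and $\tau$ differ only at $a=1$, where those of $\tau[t]$ and $\gamma$ coincide. So $\gamma\leq\tau[t]$.

Let $j\geq3$, and put $s=s_{j-1}$ and $\tau'=\tau^{j-1}=\tau[j-1]$. Since $\tau=s\tau'$, there is $\delta\leq\tau'$ with $s\delta=s\gamma$. The operator $s$ turns the head $j-1$ into $j$ and preserves all other heads. If $h(\gamma)=j-1$, then $h(\delta)=j-1$, and both $\gamma$ and $\delta$ are obtained from $s\gamma$ by interchanging positions $j-1$ and $j$. So $\gamma=\delta\leq\tau[j-1]$, as required.

Otherwise $h(\delta)=h(\gamma)\lhd j-1$. Let $t'\unrhd h(\gamma)$ be least among the elements movable for $\tau'$. By induction $\delta\leq\tau'[t']$, whence
\[ \gamma\leq s\gamma=s\delta\leq s\,\tau'[t']=\tau[t']. \]
Every element other than $j-1$ which is movable for $\tau$ is movable for $\tau'$. So if $t'$ is movable for $\tau$, then $t=t'$ and we are done. If it is not, then $s\,\tau'[t']=\tau'[t']\leq\tau'$. In this case no $t''$ with $t'\lhd t''\lhd j-1$ is movable for $\tau$, by Lemma \ref{lem:hereditary}(1). Hence $t=j-1$ and $\gamma\leq\tau'=\tau[t]$.

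Finally, let $\delta$ be a coatom of $[\gamma,\tau]$ with $h(\delta)\neq j$. What we have proved gives $\delta\leq\tau[t']$ for some movable $t'$, so $\delta=\tau[t']$. By \eqref{eq:head}, $t'\unrhd h(\gamma)$, and hence $t'\unrhd t$. Comparing heads shows that $\tau[t]$ is the first coatom.
\end{proof}

Passing to level one, we obtain the following for arbitrary $\gamma<\tau$ of level $i$.
\begin{itemize}
\item[($**$)] The first coatom of $[\gamma,\tau]$ first disagrees with $\tau$ at $i$. It depends only on $\tau$, on $i$, and on the sign or partner of $i$ in $\gamma$.
\end{itemize}
Also, every cover becomes $\tau[t]\lessdot\tau$ for a movable $t$ after passing to level one.

\subsubsection*{Step 2: Taut chains and weights}
Call a saturated chain $\gamma^{(0)}\lessdot\cdots\lessdot\gamma^{(r)}$ in $\Cl$ \textbf{taut} if, for $0<a<r$, the clan $\gamma^{(a)}$ is the first element of the open interval $(\gamma^{(a-1)},\gamma^{(a+1)})$.

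\begin{theorem}\label{thm:taut}
Every interval $[\gamma,\tau]$ of $\Cl$ has exactly one taut maximal chain. It is obtained by repeatedly taking first coatoms, and also by repeatedly taking first atoms.
\end{theorem}
\begin{proof}
Both greedy chains are taut, so only uniqueness is at issue. We use induction on the length, which we may assume is at least two. Pass to level one, and let $j$ and $t$ be as in Proposition \ref{prop:first}. Let a taut maximal chain end in $\beta\lessdot\delta\lessdot\tau$. By induction $\beta$ is the first coatom of $[\gamma,\delta]$, and it suffices to prove $\delta=\tau[t]$. Suppose not.

If $h(\delta)=j$, then $h(\beta)\lhd j$ by Proposition \ref{prop:first} applied to $[\gamma,\delta]$. The first coatom of $[\beta,\tau]$ then has head different from $j$, so it is not $\delta$.

Otherwise $\delta=\tau[t_1]$ with $t\lhd t_1$. By Lemma \ref{lem:hereditary}(2), $t$ is movable for $\delta$, so $h(\beta)\unlhd t$. As $t$ is movable for $\tau$, the first coatom of $[\beta,\tau]$ has head at most $t$. Again it is not $\delta$.

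Either conclusion contradicts tautness.
\end{proof}

Now consider a cover which is not a minus cover. Let $i$ be its level. After passing to level one it has the form $\tau[t]\lessdot\tau$, with $h(\tau)=j$ and $t\neq-$. Let $\rho(a)$ be the number of sign changes in the sequence consisting of a $-$ followed by the signs among $\tau_2\ldots\tau_a$. The \textbf{weight} of the cover is
\[ w=\begin{cases}
(i,\ \rho(\sigma(t)),\ 0,\ \sigma(t),\ -j)&\text{if $t$ has type (a)},\\
(i,\ n,\ 0,\ \sigma(t),\ -j)&\text{if $t$ has type (b)},\\
(i,\ \rho(|t|),\ 1,\ -|t|,\ -j)&\text{if $t$ has type (c)}.
\end{cases} \]
Here $\sigma$, $t$, $j$ and $\rho$ refer to the clans after the deletion. Weights are compared lexicographically. Note that $\rho<n$. Note also that the initial $-$ in the definition of $\rho$ is $c_t$ for $t=+$.

\begin{lemma}\label{lem:weights}
Let $\beta\lessdot\gamma\lessdot\tau$, where neither cover is a minus cover. Then $w(\beta,\gamma)>w(\gamma,\tau)$ if the chain is taut, and $w(\beta,\gamma)<w(\gamma,\tau)$ if it is not.
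\end{lemma}
\begin{proof}
If the lower cover has the larger level, then the chain is taut by ($**$). If it has the smaller level, then the chain is not taut, again by ($**$). So assume that the levels are equal, and pass to level one. Then $\gamma=\tau[t]$ and $\beta=\gamma[t']$, where $t'\lhd t$, $t'\neq-$, and $C(t',t)$ holds in $\gamma$.

We claim that the chain fails to be taut exactly when $t'$ is movable for $\tau$. If $t'$ is movable, the first coatom of $[\beta,\tau]$ is $\tau[t']\neq\gamma$. Conversely, suppose that the first coatom is $\tau[t_1]$ with $t'\lhd t_1\lhd t$. Then $C(t',t_1+1)$ holds in $\gamma$. If $t'$ is an opener, so is $t_1$, and therefore so is $t$, because $t_1$ is movable for $\tau$. By ($*$), $C(t',t_1+1)$ holds in $\tau$, and Lemma \ref{lem:hereditary}(1) shows that $t'$ is movable. This proves the claim.

By Lemma \ref{lem:hereditary}(1), it remains to show that $w(\beta,\gamma)$ is smaller than $w(\gamma,\tau)$ if $C(t',t+1)$ holds in $\tau$, and larger if it fails. The function $\rho$ is the same for $\gamma$ and $\tau$ at positions before $t$.

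\smallskip
\emph{Case 1: $t$ is an opener.} If $t'$ has type (a) or (c), the condition holds, and the weight is smaller since $\rho<n$. If $t'$ has type (b), the condition holds exactly when $\sigma(t')<\sigma(t)$, and this also decides the comparison of weights.

\smallskip
\emph{Case 2: $t$ is a closer.} If $t'$ has type (b), the condition fails and the weight is larger. If $t'$ has type (a), the condition holds exactly when $\sigma(t')<\sigma(t)$. This decides the comparison because $\rho$ is weakly increasing. If $t'$ has type (c), the condition holds exactly when some position strictly between $|t'|$ and $\sigma(t)$ is not an opener. By $C(t',t)$, the first such position carries the sign $-c_{t'}$. So the condition is equivalent to $\rho(|t'|)<\rho(\sigma(t))$, which again decides the comparison.

\smallskip
\emph{Case 3: $\tau_t$ is a sign.} If $t'$ has type (b), the condition fails and the weight is larger. If $t'$ has type (a), the condition holds, and the weight is smaller since $\rho(\sigma(t'))\leq\rho(t)$. Let $t'$ have type (c), and let $k\leq t$ be the first position after $|t'|$ which is not an opener. If $\tau_k=-c_{t'}$, the condition holds and $\rho(|t'|)<\rho(t)$. Otherwise $k=t$ and $\tau_t=c_{t'}$. The condition then fails, and the weight is larger because $\rho(|t'|)=\rho(t)$ and $-|t'|>-t$.
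\end{proof}

\begin{lemma}\label{lem:heaviest}
Let $\gamma<\tau$, and suppose that no atom $\delta$ of $[\gamma,\tau]$ gives a minus cover $\gamma\lessdot\delta$. Then $w(\gamma,\delta)$ is largest at the first atom, and only there.
\end{lemma}
\begin{proof}
Let $\delta_2$ be an atom other than the first. It suffices to find an atom of larger weight. Let $\tau'$ be the first atom of $[\delta_2,\tau]$. By Theorem \ref{thm:taut}, the chain $\gamma\lessdot\delta_2\lessdot\tau'$ is not taut. Replacing $\tau$ by $\tau'$, we may assume that $[\gamma,\tau]$ has length two, with first atom $\delta_1\neq\delta_2$. We show that $w(\gamma,\delta_1)>w(\gamma,\delta_2)$.

Pass to level one and put $t=h(\gamma)$. By Proposition \ref{prop:first}, $t\unlhd h(\delta_1)\lhd h(\delta_2)$. So $\gamma\lessdot\delta_2$ has level one. If $h(\delta_1)=t$, then $\gamma\lessdot\delta_1$ has larger level, and we are done. Otherwise $\gamma=\delta_1[t]=\delta_2[t]$. Write $j_r=h(\delta_r)$ and $\sigma_r=\sigma_{\delta_r}$, so that $|t|<j_1<j_2$. The clans $\gamma,\delta_1,\delta_2$ have the same signs at positions $2,\ldots,|t|-1$. We use Lemma \ref{lem:movable} to read off position $j_1$ of $\gamma$ from $\delta_1$, and then apply $C(t,j_2)$ in $\delta_2$ to that position.

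\smallskip
\emph{Case 1: $t$ has type \textup{(a)} in $\delta_1$.} Then $j_1$ is a closer with partner $\sigma_1(t)<t$, both in $\gamma$ and in $\delta_2$. This forces $t$ to have type (a) in $\delta_2$, with $\sigma_2(t)<\sigma_1(t)$. The inequality of weights follows.

\smallskip
\emph{Case 2: $t$ has type \textup{(b)} in $\delta_1$.} The inequality is clear unless $t$ also has type (b) in $\delta_2$. In that case $j_1$ is an opener of $\delta_2$ with partner $\sigma_1(t)$, so $\sigma_1(t)>\sigma_2(t)$.

\smallskip
\emph{Case 3: $t$ has type \textup{(c)} in $\delta_1$.} Then $j_1$ is not an opener of $\gamma$ or of $\delta_2$, so $t$ does not have type (b) in $\delta_2$. If it has type (a), the inequality follows from $\sigma_2(t)<t$. If it has type (c), we claim that the sign $c_t$ is the same for $\delta_1$ and $\delta_2$. This is clear if $t=+$. If $t$ is a number, then $\tau$ has the same sign at $t$ as $\delta_1=\tau[j_1]$, by ($*$). By Lemma \ref{lem:movable}, the two clans in a cover never have opposite signs at one position, so $\delta_2$ has this sign too. The two weights therefore differ only in their last entries, and $-j_1>-j_2$.
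\end{proof}

\begin{example}
Taut chains alone cannot serve as the increasing chains of $\hCl$. Every taut maximal chain from a minimal clan to $1122$ passes through $\p\m22$ or $\m\p22$, and every chain of length two from a minimal clan through one of these to $1122$ is taut. However the covers of $\hz$ were labeled, the increasing chains of $[\hz,\p\m22]$ and $[\hz,\m\p22]$ would both extend to increasing chains of $[\hz,1122]$. This is the reason for treating minus covers separately.
\end{example}

\subsubsection*{Step 3: Minus covers}
We describe minus covers from below.

\begin{definition}
A \textbf{slide} of $\gamma$ is a triple $(i,k,j)$ with $i<k\leq j$ such that
\begin{enumerate}
\item $\gamma_i=-$;
\item either $\arc kj$ is an arc, or $k=j$ and $\gamma_j=+$;
\item $\sigma_\gamma(a)\notin\{i,\ldots,j\}$ whenever $i<a<k$.
\end{enumerate}
Its \textbf{end} is $j$. Its \textbf{result} is the clan which has the arc $\arc ij$, has a $-$ at $k$ if $k<j$, and agrees with $\gamma$ elsewhere. The slide \textbf{fits under} $\tau$ if its result is at most $\tau$.
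\qed
\end{definition}

A slide is determined by its end, because $k=\sigma_\gamma(j)$ and $i$ is the last position before $k$ carrying a sign.

The minus covers $\gamma\lessdot\delta$ correspond exactly to the slides of $\gamma$. Indeed, pass to level one and let $h(\delta)=j$. By Lemma \ref{lem:movable}, the sign $-$ is movable for $\delta$ exactly when there is a $k\leq j$, with $k=j$ or $\delta_k=-$, such that all positions strictly between $1$ and $k$ are openers with partners beyond $j$. In that case $\delta$ is the result of the slide $(1,k,j)$ of $\delta[-]$. Restoring the deleted positions inserts between $i$ and $k$ only closers with partners before $i$, which is what (3) permits.

The slide $(i,k,j)$ adds $1$ to $P(a)$ and to $R(a,b)$ for $i\leq a<k$ and $a\leq b<j$, and changes no other rank number. So if $\gamma\leq\tau$, it fits under $\tau$ if and only if
\begin{equation}\label{eq:fit}
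P_\gamma(a)<P_\tau(a)\ \text{ and }\ R_\gamma(a,b)<R_\tau(a,b)\quad\text{for all }i\leq a<k,\ a\leq b<j.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $\gamma\leq\tau$. Some slide of $\gamma$ fits under $\tau$ if and only if the taut maximal chain of $[\gamma,\tau]$ contains a minus cover.
\end{lemma}
\begin{proof}
Suppose that the result $\delta$ of a slide $(i,k,j)$ satisfies $\delta\leq\tau$. Let $\omega$ be the highest element of the taut chain which agrees with $\gamma$ before position $i$. Since $\delta$ and $\gamma$ agree before $i$, ($**$) shows that taking first coatoms from $\tau$ toward $\delta$ and toward $\gamma$ gives the same elements until $\omega$ is reached. Hence $\delta\leq\omega$. By Lemma \ref{lem:delete} and \eqref{eq:head}, $i$ is an opener of $\omega$, and each element of $[\gamma,\omega]$ agrees with $\gamma$ before $i$ and has an opener or a $-$ at $i$. The cover of the chain at which this opener becomes a $-$ is a minus cover.

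Conversely, suppose that the taut chain contains a minus cover with upper element $\omega$. By ($**$), its level is the level of $\gamma$ and $\omega$. Passing to level one, we may assume that $\gamma_1=-$ and that $\omega$ has an arc $\arc1j$. It suffices to find a slide of $\gamma$ which fits under $\omega$.

Since $M_\gamma(j)\leq M_\omega(j)<j$, the clan $\gamma$ has a $+$ or a closer among its first $j$ positions. So there is a least $k$ with $\gamma_k\neq-$ and $k\leq\sigma_\gamma(k)\leq j$. Every position before $k$ is a $-$ or an opener with partner beyond $j$. Let $i$ be the last $-$ before $k$. Then $(i,k,\sigma_\gamma(k))$ is a slide. For $a<k$ and $a\leq b<j$ we have
\[ R_\gamma(a,b)=P_\gamma(a)=R_\gamma(a,j)\leq R_\omega(a,j)<R_\omega(a,b)\leq P_\omega(a), \]
where the strict inequality comes from the arc $\arc1j$ of $\omega$. Thus \eqref{eq:fit} holds.
\end{proof}

\begin{lemma}\label{lem:commute}
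Let $\delta\leq\tau$ be the result of a slide $(i,k,j)$ of $\gamma$, and let $j'<j$. Then $\gamma$ has a slide with end $j'$ fitting under $\tau$ if and only if $\delta$ has one.
\end{lemma}
\begin{proof}
The clans $\gamma$ and $\delta$ agree away from $i$, $k$ and $j$. Their rank numbers $P(a)$ and $R(a,b)$ coincide unless $i\leq a<k$.

Suppose that either clan has a slide $(i',k',j')$. Then $j'\neq i,k$, since in both clans these positions are openers or $-$ signs, unless $k=j$. Also $k'$ does not lie between $i$ and $k$ inclusive: in both clans each such position is a $-$, a closer, or has partner at least $j$. So $k'<i$ or $k'>k$, and $k'$ is the partner of $j'$ in both clans.

If $k'<i$, or if there is a sign strictly between $k$ and $k'$, then the positions $i',\ldots,k'$ avoid $i,\ldots,k$ and $j$. The same triple is then a slide of both clans, and \eqref{eq:fit} is the same condition for both.

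In the remaining case $k<k'\leq j'<j$, and there is no sign strictly between $k$ and $k'$. The candidate slides are $(i,k',j')$ for $\gamma$ and $(k,k',j')$ for $\delta$. Positions $a$ with $i<a\leq k$ satisfy $\sigma_\gamma(a)\notin\{i,\ldots,j'\}$. No position strictly between $k$ and $k'$ has its partner in $\{i,\ldots,k\}$, by conditions (1)--(3) for $(i,k,j)$. So one candidate is a slide exactly when the other is. The inequalities \eqref{eq:fit} for the two are the same for $k\leq a<k'$. The additional inequalities for $\gamma$, with $i\leq a<k$, hold because $(i,k,j)$ fits under $\tau$.
\end{proof}

Let $z(\tau)$ be the clan obtained from $\tau$ by replacing each opener by $+$ and each closer by $-$.

\begin{lemma}\label{lem:closed}
The clan $z(\tau)$ is the first minimal clan below $\tau$. It is the only minimal clan below $\tau$ having no slide which fits under $\tau$.
\end{lemma}
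\begin{proof}
We have $P_{z(\tau)}=P_\tau$, $M_{z(\tau)}(a)=a-P_\tau(a)\leq M_\tau(a)$ and $R_{z(\tau)}=0$. So $z(\tau)\leq\tau$, and by \eqref{eq:fit} no slide of $z(\tau)$ fits under $\tau$.

Let $\gamma\leq\tau$ be another minimal clan, and let $i$ be the first position with $P_\gamma(i)<P_\tau(i)$. This is the level of $\gamma$ and $z(\tau)$, and $\gamma_i=-$. Hence $z(\tau)\prec\gamma$. Since $P_\gamma(n)=p=P_\tau(n)$, there is a first $+$ of $\gamma$ after $i$, say at $a+1$. Then $P_\gamma(a)=P_\gamma(i)<P_\tau(a)$, and so also $R_\gamma(a,a)<R_\tau(a,a)$. The slide $(a,a+1,a+1)$ therefore fits under $\tau$.
\end{proof}

\subsubsection*{Step 4: The labeling}

\begin{definition}\label{def:labels}
Label the covers $\gamma\lessdot\delta$ of $\hCl$ by
\[ \lambda(\gamma,\delta)=\begin{cases}
(0;\,j,-i)&\text{if $\delta$ is the result of the slide $(i,k,j)$ of $\gamma$},\\
(1;\,\text{the position of $\delta$ in the order }\prec)&\text{if }\gamma=\hz,\\
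(2;\,-w(\gamma,\delta))&\text{otherwise}.
\end{cases} \]
Order the labels lexicographically. This is a total order on a finite set, so the labels may be replaced by integers.
\qed
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\gamma<\tau$ in $\hCl$, define the \emph{leading atom} of $[\gamma,\tau]$ as follows. If $\gamma=\hz$, it is $z(\tau)$. If some slide of $\gamma$ fits under $\tau$, it is the result of the fitting slide with the smallest end. Otherwise it is the first atom.

The leading atom has a strictly smaller label than every other atom. In the three cases this follows, respectively, from Lemma \ref{lem:closed}, from the fact that a slide is determined by its end, and from Lemma \ref{lem:heaviest}. Hence the chain obtained by repeatedly taking leading atoms lexicographically precedes all other maximal chains.

Consecutive labels are never equal. For two covers with labels of the third kind this is Lemma \ref{lem:weights}. For two consecutive slides with the same end, the opener moves to the left, so the label increases.

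Now let $\delta\neq\tau$ be an atom of $[\gamma,\tau]$, and let $\delta'$ be the leading atom of $[\delta,\tau]$. We claim that
\begin{equation}\label{eq:claim}
\lambda(\gamma,\delta)<\lambda(\delta,\delta')\iff\delta\text{ is the leading atom of }[\gamma,\tau].
\end{equation}
Given this, induction on the length shows that the chain of leading atoms is increasing and is the only increasing maximal chain. So $\lambda$ is an EL-labeling, and the remaining assertions follow from Section \ref{sec:known}.

\smallskip
\emph{Case 1: $\gamma=\hz$.} The inequality holds exactly when $\delta\lessdot\delta'$ is not a minus cover, that is, when no slide of $\delta$ fits under $\tau$. By Lemma \ref{lem:closed}, this means that $\delta=z(\tau)$.

\smallskip
\emph{Case 2: $\delta$ is the result of a slide with end $j$.} The inequality fails exactly when $\delta'$ is the result of a slide with end less than $j$. This happens exactly when $\delta$ has a fitting slide with end less than $j$. By Lemma \ref{lem:commute}, it is equivalent that $\gamma$ has one, which says that $\delta$ is not the leading atom.

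\smallskip
\emph{Case 3: $\gamma\neq\hz$, and $\gamma\lessdot\delta$ is not a minus cover.} By Lemma \ref{lem:weights}, the inequality holds exactly when $\delta\lessdot\delta'$ is not a minus cover and $\gamma\lessdot\delta\lessdot\delta'$ is taut. By Lemma \ref{lem:detect}, the first condition says that the taut maximal chain of $[\delta,\tau]$ has no minus cover, and in that case $\delta'$ lies on this chain. So, by Theorem \ref{thm:taut}, the inequality holds exactly when the taut maximal chain of $[\gamma,\tau]$ passes through $\delta$ and has no minus cover. By Lemma \ref{lem:detect} again, this says that $\delta$ is the first atom and that no slide of $\gamma$ fits under $\tau$. Since $\gamma\lessdot\delta$ is not a minus cover, this is the condition for $\delta$ to be the leading atom.

\smallskip
This proves \eqref{eq:claim}, and with it the theorem.
\end{proof}

\subsection{The proofs of Corollary \ref{cor:topology} and Theorem \ref{thm:adjoint}}
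We first identify the clans below a clan $\tau$ all of whose arcs join adjacent positions. If $a$ is not an opener of $\tau$, then $P_\tau(a)+M_\tau(a)=a$. For $\gamma\leq\tau$ this forces $P_\gamma(a)=P_\tau(a)$, $M_\gamma(a)=M_\tau(a)$ and $R_\gamma(a,a)=0$. Hence $\gamma$ has the signs of $\tau$, and each arc of $\tau$ is either kept or replaced by $\p\m$ or $\m\p$. All these choices give clans below $\tau$. Thus $\{\gamma\in\Cl\mid\gamma\leq\tau\}$ is the poset of nonempty faces of a cube of dimension $\ell(\tau)$.

\begin{proof}[Proof of Corollary \ref{cor:topology}]
Everything except (2) follows from Theorem \ref{thm:main} and the facts recalled in Section \ref{sec:known}. The first half of (2) follows from the preceding paragraph. For the second half, we show that if $[\hz,\tau]$ has a decreasing maximal chain, then all arcs of $\tau$ join adjacent positions.

The first label of such a chain begins with $1$, so all later covers are slides. Their ends strictly decrease, since consecutive slides with the same end have increasing labels. A slide $(i,k,j)$ with $k<j$ needs a closer at $j$, which only an earlier slide with end $j$ could have created. So every slide in the chain has $k=j$ and creates a new arc. Hence $\ell(\tau)$ is the number of arcs of $\tau$.

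In the formula of Theorem \ref{thm:monoid}, each arc contributes at least $1$. If some arcs join nonadjacent positions, the one with the leftmost opener contributes at least $2$. So there are no such arcs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
A matrix represents an element of $K$ exactly when it commutes or anticommutes with $\operatorname{diag}(I_p,-I_p)$. So $K$ is generated by the image of $GL_p\times GL_p$ and a matrix exchanging the two eigenspaces $E$ and $E'$.

Let $\pi$ and $\pi'$ be the projections onto $E$ and $E'$. By \cite{Yamamoto} (see \cite[Theorem 2.1]{Wyser}), a flag $F_\bullet$ lies in the orbit of $\gamma$ exactly when
\[ \dim(F_a\cap E)=a-M_\gamma(a),\quad \dim(F_a\cap E')=a-P_\gamma(a),\quad \dim(\pi F_a+F_b)=b+R_\gamma(a,b) \]
for all $a$ and all $b>a$. Since $\pi F_a+F_b=\pi'F_a+F_b$, exchanging $E$ and $E'$ sends $\gamma$ to the clan $\bar\gamma$ with all signs reversed. The $K$-orbits are therefore the classes $[\gamma]=\{\gamma,\bar\gamma\}$, and $[\gamma]\leq[\tau]$ if and only if $\gamma\leq\tau$ or $\bar\gamma\leq\tau$.

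Let $\tau=\bar\tau$ be the clan with arcs $\arc12,\arc34,\ldots,\arc{2p-1}{2p}$. The clans strictly below $\tau$ are the proper faces of a $p$-cube, and reversal of signs is the antipodal map. A proper face is disjoint from its antipode, so each nonempty chain of classes below $[\tau]$ lifts to exactly two chains of faces, which are antipodal. The order complex of the classes strictly below $[\tau]$ is thus the antipodal quotient of the barycentric subdivision of the boundary of the cube. This is $\mathbb{RP}^{p-1}$.

This complex is the link of any saturated chain from $[\tau]$ to the maximum. It has dimension $p-1\geq2$, and its first homology group with coefficients in $\mathbb{F}_2$ is nonzero. So the order complex is not Cohen--Macaulay in characteristic $2$, and hence is not shellable.
\end{proof}

\end{document}
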